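\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathbf i}
\renewcommand{\a}{\mathbf a}
\renewcommand{\b}{\mathbf b}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\dd}{\mathsf d}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\title{Bulk universality for matrix addition at general $\beta$}
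\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\beta$--sum of two spectra extends the eigenvalue distribution of a sum of independently rotated matrices to all $\beta>0$. Its bulk is expected to be described by the Sine$_\beta$ process. We prove this for deterministic spectra, at a fixed energy, and with a polynomial rate. Since positivity of the $\beta$--sum is an open problem, the convergence is established for a family of observables, built from compressions of the resolvent, which determines the local limit. Whenever the $\beta$--sum is a probability measure, weak convergence to Sine$_\beta$ follows. We also obtain Fisher--Hartwig asymptotics for the eigenvalue counting function, with the same constant as for the circular $\beta$--ensemble.
\end{abstract}

\maketitle

\section{Matrix addition at general $\beta$}

Take two independent self--adjoint $N\times N$ matrices with eigenvalues $\a=(a_1,\dots,a_N)$, $\b=(b_1,\dots,b_N)$ and uniformly random eigenvectors. Their entries may be real, complex, or quaternion, which corresponds to $\beta=1,2,4$. The law of the eigenvalues $\lambda=(\lambda_1,\dots,\lambda_N)$ of their sum is characterized by the identity
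$$
\E \hat{\mathcal B}_\lambda(z)=\hat{\mathcal B}_\a(z)\,\hat{\mathcal B}_\b(z)
$$
for normalized multivariate Bessel functions with parameter $\theta=\beta/2$. Gorin and Marcus \cite{GM} used this identity to define $\a\boxplus_\beta\b$ for every $\beta>0$. The result is a compactly supported distribution, and it is only conjectured to be a probability measure \cite[Conjecture 2.1]{GM}. The same article predicts that its local statistics in the bulk are those of the Sine$_\beta$ process of \cite{KS}, \cite{VV}. We prove this prediction in a form that does not require positivity.

Throughout, $\mu$ denotes a finite signed measure of one of two kinds.
\begin{enumerate}
\item[(P)] $\mu=\a\boxplus_\beta\b$, provided that this is a probability measure.
\item[(R)] $\mu=\E[\a'\boxplus_\beta\b]$. Here $\a'$ is random, lies within $N^{-2}$ of $\a$ coordinatewise, and has density $\varphi(\a')\prod_{i<j}|a_i'-a_j'|^\beta$ with $\varphi$ smooth and symmetric.
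\end{enumerate}
The regularization (R) is available for every $\beta$. It has a compactly supported density, because Dunkl translations preserve $C_c^\infty$, see \cite{T}. It tends to $\a\boxplus_\beta\b$ as the support of $\varphi$ shrinks. Our estimates depend neither on $\varphi$ nor on the total variation of $\mu$.

Fix $K>1$ and put $G_\a(z)=\frac1N\sum_i(z-a_i)^{-1}$. The spectra and the energy $E\in\mathbb R$ may depend on $N$. We make the following assumptions.
\begin{enumerate}
\item $\a,\b\in[-K,K]^N$, and $E\neq a_i+b_j$ for all $i,j$.
\item There are $\omega_\a,\omega_\b$, of modulus at most $K$ and imaginary part at least $1/K$, such that
$$
G_\a(\omega_\a)=G_\b(\omega_\b)=\frac1{\omega_\a+\omega_\b-E}=:G .
$$
\item $\frac1N\sum_j\dist(b_j,S)\ge1/K$ for every two--point set $S$.
\end{enumerate}
The equations in (2) are the subordination equations for the free convolution of the two empirical measures, whose density at $E$ is $\rho=-\Im G/\pi$. So (2) says that $E$ is in the bulk, cf.\ \cite{BES}. No smoothness of $\a$ or $\b$ is assumed, and the empirical measures need not converge.

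Our observables are defined as follows. For $r\ge1$ and a spectrum $\lambda$ avoiding $E$, let $\G_r=\G_r(\lambda)$ be the random $r$--tuple of reals with
\begin{equation}\label{eq_G}
\E\hat{\mathcal B}_{\G_r}(\ii t_1,\dots,\ii t_r)=\prod_{j=1}^r\prod_{i=1}^N\left(1-\frac{\ii t_j}{N\theta(E-\lambda_i)}\right)^{-\theta}.
\end{equation}
It exists for all $\beta>0$ by \cite{AN}. For $\beta=1,2,4$ it is the spectrum of $\xi^*(E-\operatorname{diag}\lambda)^{-1}\xi$, where $\xi$ is an $N\times r$ Gaussian matrix with entries of variance $1/N$. The right--hand side of \eqref{eq_G} is a product of ratios of values of the characteristic polynomial at distance $O(1/N)$ from $E$. Let $\nu_r$ be the circular $\beta$--ensemble, that is, the probability measure on $\T^r$ with density proportional to $\prod_{i<j}|u_i-u_j|^\beta$.

\begin{theorem}\label{Theorem_main}
Let $\beta>0$. There is $c>0$ such that for every $r$ and every symmetric Laurent polynomial $F$ in $r$ variables,
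$$
\int\E\, F\!\left(\frac{\G_r(\lambda)-\overline G}{\G_r(\lambda)-G}\right)\mu(d\lambda)=\int F\,d\nu_r+O(N^{-c}).
$$
The fraction is taken coordinatewise. The implied constant depends only on $\beta$, $K$, $F$.
\end{theorem}

For probability measures these observables determine the local limit.

\begin{corollary}\label{Corollary_Sine}
Suppose that $\a\boxplus_\beta\b$ is a probability measure for each $N$. Then the point process $\{2\pi N\rho(\lambda_i-E)\}_{i}$ converges in distribution to Sine$_\beta$, normalized to have intensity $1/2\pi$.
\end{corollary}

The hypothesis of Corollary \ref{Corollary_Sine} holds for $\beta=1,2,4$, and \cite[Conjecture 2.1]{GM} asserts it for all $\beta$. We do not prove that conjecture. Nor do we claim convergence on arbitrary test functions when $\mu$ is signed. Theorem \ref{Theorem_main} itself is unconditional.

Our second result concerns the counting function $\NN=\#\{i:\lambda_i>E\}$. All arguments of complex numbers are principal. Set
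\begin{gather*}
\mathfrak m=\frac1\pi\Bigl(\sum_i\arg(\omega_\a-a_i)+\sum_j\arg(\omega_\b-b_j)+N\arg G\Bigr),\qquad
\dd=4N|G|^2\Im\omega_\a\Im\omega_\b,\\
\Delta=1-\Bigl(1+\frac{G_\a'(\omega_\a)}{G^2}\Bigr)\Bigl(1+\frac{G_\b'(\omega_\b)}{G^2}\Bigr).
\end{gather*}
Here $\mathfrak m$ is the value of $\NN$ predicted by free probability. We will see that $|1-\Delta|\le1-c$. Put
\begin{equation}\label{eq_Theta}
\Theta_m(s)=\prod_{j=0}^{m-1}\frac{\Gamma(1+j\theta)^2}{\Gamma(1+j\theta+s)\Gamma(1+j\theta-s)},\qquad
\mathsf C(s)=\lim_{m\to\infty}m^{s^2/\theta}\Theta_m(s).
\end{equation}

\begin{theorem}\label{Theorem_FH}
Let $\beta>0$. There is $c>0$ such that, uniformly in real $|s|\le1/4$,
$$
\int e^{2\pi\ii s(\NN-\mathfrak m)}\,d\mu=\mathsf C(s)\,e^{-\ii s(1-1/\theta)\arg\Delta}\,\bigl(\dd\,|\Delta|\bigr)^{-s^2/\theta}+O(N^{-c}).
$$
\end{theorem}

For small $s$ the main term dominates the error. The constant $\mathsf C(s)$ is that of the circular $\beta$--ensemble. It is the only part of the formula that depends on the microscopic scale.

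\medskip

Bulk universality for sums of matrices was proved for $\beta=1,2$ by Che and Landon \cite{CL}, through a comparison with Dyson Brownian motion. Ji and Park \cite{JP} treated the edge for the same values of $\beta$. At general $\beta$, Keating and Xu \cite{KX} found the edge limit of sums of Gaussian and Laguerre ensembles, and Huang, Xu, and Xu \cite{HXX} study the edge of corners processes. We know of no earlier local limit theorem in the bulk for the $\beta$--sum of two deterministic spectra at general $\beta$. The methods used for matrices rely on eigenvectors and on estimates that hold with high probability. Neither is available for a signed measure of unknown total variation.

Our proof replaces $\mu$ by a Markov chain, which computes the inertia of $E$ minus the sum by a general $\beta$ form of Gaussian elimination. The chain sees only one energy. We run it until both spectra are nearly equidistributed on a circle, and then use bounds on Jack polynomials to show that the remaining steps behave as for the circular ensemble. This gives Theorem \ref{Theorem_FH}. Finally, we apply that theorem to finite rank perturbations of $\a$ and invert an integral transform, which gives Theorem \ref{Theorem_main}.

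Several ideas are borrowed. The steps of the chain are M\"obius images of the Dixon--Anderson kernel, cf.\ \cite{FR}, \cite{GN}, and their $\beta=\infty$ version is the polar derivative studied in \cite{PY}. Our pivots are analogues of the deformed Verblunsky coefficients of \cite{BNR}. The local law uses characteristics, as in \cite{HL}. Bounding characters by powers of dimensions is a standard method for products of conjugacy classes, see \cite{LS}. Cauchy laws for resolvents appear in \cite{AW}, and their connection with sine processes is due to \cite{BO}, \cite{AN}.

Section \ref{Section_special} introduces the special functions and the chain. The proofs are in Section \ref{Section_proofs}.

\section{Special functions and polar derivatives}\label{Section_special}

We write $\HH$, $\D$, $\T$ for the upper half--plane, the unit disc, and the unit circle. The average of the coordinates of a tuple $y$ is $\langle y\rangle$. An event is \emph{overwhelming} if its complement has probability $O(N^{-p})$ for every $p$. Positive constants $c,C$ may change from line to line.

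\subsection{Jack polynomials and the circular ensemble}
Our references are \cite[Chapter VI, Section 10]{M} and \cite{F}. Let $P_\kappa$, $Q_\kappa$ be the Jack and dual Jack polynomials with parameter $\theta$, and let $(u)_\kappa=\prod_{(i,j)\in\kappa}(u+j-1-\theta(i-1))$. For a signature $\kappa\in\mathbb Z^m$ put $\hat P_\kappa=P_\kappa/P_\kappa(1^m)$. This is a convex combination of monomials whose exponents lie in the convex hull of the permutations of $\kappa$.

The $\hat P_\kappa$ form an orthogonal basis of the symmetric functions in $L^2(\nu_m)$, and
$$
d_\kappa:=\|\hat P_\kappa\|^{-2}=\prod_{i<j}\frac{W(\kappa_i-\kappa_j+\theta(j-i))}{W(\theta(j-i))},\qquad W(\ell)=\frac{\ell\,\Gamma(\ell+\theta)}{\Gamma(\ell+1-\theta)} .
$$
We have $W'/W\ge\min(1,2\theta)/\ell$. For $\theta<1/2$ this follows from the convexity of the trigamma function. Hence
\begin{equation}\label{eq_dim}
\log d_\kappa\ge c\sum_{i<j}\log\Bigl(1+\frac{\kappa_i-\kappa_j}{j-i}\Bigr).
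\end{equation}

The circular Dyson Brownian motion has generator $\sum_j\partial_j^2+\theta\sum_{j\ne k}\cot\frac{\phi_j-\phi_k}2\,\partial_j$. It exists for all $\theta>0$ by \cite{CeL}, and it preserves $\nu_m$. The polynomial $\hat P_\kappa$ is an eigenfunction with eigenvalue $-\EE_\kappa-|\kappa|^2/m$, where $|\kappa|=\sum\kappa_i$ and
$$
\EE_\kappa=\sum_i(\kappa_i-|\kappa|/m)^2+\theta\sum_{i<j}(\kappa_i-\kappa_j).
$$
The drift is the gradient of a concave function. Therefore the semigroup $S_t$ satisfies Wang's Harnack inequality \cite{W},
$$
|S_tf(\phi)|^2\le e^{|\phi-\phi'|^2/2t}\,S_t|f|^2(\phi').
$$
Indeed, drive two copies by the same noise, push one towards the other at speed $|\phi-\phi'|/t$, and apply Girsanov's theorem. Take $f=\hat P_\kappa e^{-\ii|\kappa|\langle\phi\rangle}$ and integrate over $\phi'$. This gives
\begin{equation}\label{eq_Harnack}
d_\kappa|\hat P_\kappa(y)|^2\le e^{2t\EE_\kappa}\left(\int e^{-\dist(y,y')^2/2t}\,\nu_m(dy')\right)^{-1},\qquad y\in\T^m,\ t>0,
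\end{equation}
where $\dist$ is the $\ell^2$ distance between the angles, modulo rotations and relabelings.

For $u\in\T^m$ put $\Xi(u)=2\sum_i\arg(1-u_i)$, so that $e^{\ii\Xi(u)}=\prod(-u_i)$. By the Morris integral, $\int e^{\ii s\Xi}d\nu_m=\Theta_m(s)$. The $j$th factor in \eqref{eq_Theta} equals
$$
\vartheta_j(s)=\prod_{l\ge1}\Bigl(1-\frac{s^2}{(j\theta+l)^2}\Bigr).
$$
It is the characteristic function of a variable on $(-\pi,\pi)$ with density proportional to $\cos^{2j\theta}(\xi/2)$. Thus $\Xi$ is distributed as a sum of independent centered variables, one of which is uniform. Conditioning on $\prod u_i$, that is, on $\Xi$ modulo $2\pi$, does not change the law of the others. Consequently,
\begin{equation}\label{eq_variance}
\E_{\nu_m}\bigl[\,\Xi^2\,\big|\,{\textstyle\prod u_i}\bigr]\le C\log m .
\end{equation}
The product formula also shows that the limit in \eqref{eq_Theta} is attained with error $O(1/m)$.

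\subsection{The polar chain}
Take two disjoint $m$--tuples $x,y$ and put $p_m(t)=\prod_i(t-x_i)$. For $k=m,\dots,1$, let $x^k_1,\dots,x^k_k$ be the roots of $p_k$. Sample an independent Dirichlet$(\theta,\dots,\theta)$ vector $(w_1,\dots,w_k)$ and set
$$
R_k(t)=\sum_{i=1}^kw_i\frac{y_k-x_i^k}{t-x_i^k},\qquad p_{k-1}=p_kR_k,\qquad \varpi_k=y_k-\sum_{i=1}^kw_ix_i^k .
$$
We call the $y_k$ \emph{steps} and the $\varpi_k$ \emph{pivots}. The last polynomial is the constant $p_0=\prod_k\varpi_k$. Almost surely no root ever equals a step.

The passage from $x^k$ to $x^{k-1}$ commutes with M\"obius maps, the weights being unchanged. At $y_k=\infty$ it is one step of the $\beta$--corners process. Hence, as in Laguerre's theorem, a closed disc or half--plane which contains $x^k$ but not $y_k$ also contains $x^{k-1}$. Likewise, if $x$ and $y$ lie on a circle or a line, then so do all the roots. We define
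$$
I(x,y)=\#\{k:\varpi_k<0\}\quad\text{on }\mathbb R,\qquad\qquad \Xi(x,y)=2\sum_k\arg R_k(0)\quad\text{on }\T .
$$
On $\T$, comparing the top and bottom coefficients of $p_{k-1}$ gives $e^{\ii\Xi(x,y)}=\prod_j(-y_j/x_j)$.

The quantities $I$ and $\Xi$ are two forms of one invariant. Let $z$ and $f^*$ lie on opposite sides of the circle or line, and put
\begin{equation}\label{eq_X}
\X=2\sum_k\arg\Bigl(R_k(z)\frac{z-f^*}{y_k-f^*}\Bigr).
\end{equation}
Each expression in parentheses is an average of cross--ratios, so it is M\"obius invariant. These cross--ratios lie on a circle which passes through $0$ and surrounds $1$, so the principal branch is continuous. On $\mathbb R$, with $z\in\HH$, we obtain
\begin{equation}\label{eq_X_line}
\X=2\pi I-2\Bigl(\sum_i\arg(z-x_i)+\sum_j\arg(y_j-f^*)-m\arg(z-f^*)\Bigr).
\end{equation}
To check the branch for the $k$th term, let $z\to y_k$. On $\T$, with $z,f\in\D$ and $f^*=1/\bar f$, we obtain $\X=\Xi-2\Im\LL$, where
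$$
\LL(z,\bar f)=\sum_i\log(1-z\bar x_i)+\sum_j\log(1-y_j\bar f)-m\log(1-z\bar f).
$$

We call $(z,f)$ a \emph{saddle of accuracy $A$} if $|z|,|f|\le1-c$ and $|\nabla\LL|\le A$. For a saddle put
$$
\dd=m\frac{(1-|z|^2)(1-|f|^2)}{|1-z\bar f|^2},\qquad\Delta=1-\frac{\LL_{zz}\LL_{\bar f\bar f}}{\LL_{z\bar f}^2},\qquad
\A_s=e^{-\ii s(1-1/\theta)\arg\Delta}(\dd|\Delta|)^{-s^2/\theta}.
$$
At an exact saddle these quantities are M\"obius invariant. After a Cayley transform, the assumptions of Section 1 say that $z=\omega_\a$, $f^*=E-\omega_\b$ is an exact saddle for $x=\a$, $y=E-\b$. In that case $\dd$ and $\Delta$ agree with their earlier definitions, and $\X=2\pi(I-\mathfrak m)$.

We usually apply an automorphism of $\D$ to make $f=0$. With $g(z)=\frac1m\sum_i(x_i-z)^{-1}$ we then have
\begin{equation}\label{eq_frame}
\LL_z=-mg(z),\qquad\LL_{\bar f}=m(z-\langle y\rangle),\qquad\Delta=1-g'(z)\bigl(\langle y^2\rangle-z^2\bigr).
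\end{equation}
The formula for the Poisson kernel gives
\begin{equation}\label{eq_Pick}
|g'(z)|\le\frac1m\sum_i|x_i-z|^{-2}=\frac{1+2\Re(zg(z))}{1-|z|^2}.
\end{equation}

Call $y$ \emph{spread} if the covariance matrix of its empirical measure on $\mathbb R^2$ is at least $c$ times the identity. Equivalently, this measure stays away from all two--point measures. The property survives automorphisms from a compact set, and assumption (3) provides it for the Cayley transform of $E-\b$. For spread $y$ and a saddle of accuracy $o(m)$, formulas \eqref{eq_frame} and \eqref{eq_Pick} give $|1-\Delta|\le1-c$.

Suppose that the accuracy is $Cm^\eps$. By \eqref{eq_frame}, after making $f=0$ we can arrange $z=\langle y\rangle$ by a shift of size $O(m^{\eps-1})$. Both operations change $\X$ and $\A_s$ by $O(m^{2\eps-1})$.

Our main estimate is the following.

\begin{proposition}\label{Proposition_key}
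Let $x,y\in\T^N$ be disjoint, let $y$ be spread, and let $(z,f)$ be a saddle of bounded accuracy. Then
\begin{equation}\label{eq_key}
\E e^{\ii s\X}=\mathsf C(s)\A_s+O(N^{-c}),\qquad|s|\le1/4 .
\end{equation}
Moreover, for every $\eps>0$ the event $|\X|\le N^\eps$ is overwhelming.
\end{proposition}

\section{Proofs}\label{Section_proofs}

\subsection{The expectation identities}

\begin{lemma}\label{Lemma_moments}
For $n=1,2,\dots$,
\begin{equation}\label{eq_moments}
\E p_0^n=\prod_i(-x_i)^n\sum_\kappa\frac{(-n)_\kappa}{(m\theta)_\kappa}P_\kappa(x^{-1})Q_\kappa(y).
\end{equation}
For real $x,y$ this equals the integral of $\prod_i(-\lambda_i)^n$ against $x\boxplus_\beta(-y)$.
\end{lemma}

\begin{proof}
Let $\Phi(x,y)$ denote the last integral. It is a polynomial, invariant under a common translation of $x$ and $y$. Apply \cite[Proposition 3.3]{GM} to the rectangle $(n^m)$. Only pairs of complementary diagrams contribute. Hence $\Phi$ has the form of the right--hand side of \eqref{eq_moments}, with some coefficients. Setting $x=1^m$ identifies them through the binomial theorem
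\begin{equation}\label{eq_binomial}
\prod_j(1-y_j)^n=\sum_\kappa\frac{(-n)_\kappa}{(m\theta)_\kappa}P_\kappa(1^m)Q_\kappa(y).
\end{equation}

It remains to show that $\E[\varpi_m^n\,\Phi(x^{m-1},y_1,\dots,y_{m-1})]=\Phi(x,y)$. Both sides are polynomials, so we may take real arguments and translate to make $y_m=0$. Then $\varpi_m\prod(-x_i^{m-1})=\prod(-x_i)$, and $(x^{m-1})^{-1}$ is a $\beta$--corner of $x^{-1}$. By \cite[Proposition 3.2]{GM},
$$
\E P_\kappa\bigl((x^{m-1})^{-1}\bigr)=\frac{((m-1)\theta)_\kappa}{(m\theta)_\kappa}P_\kappa(x^{-1}),
$$
which gives the claim.
\end{proof}

\begin{lemma}\label{Lemma_unique}
Let $\varrho_0,\dots,\varrho_J$ be finite complex measures on a bounded interval $(0,L]$. If $\sum_je^{\ii\pi j\sigma}\int t^\sigma\varrho_j(dt)=0$ for $\Re\sigma>0$, then all $\varrho_j$ vanish.
\end{lemma}

\begin{proof}
The functions $\int(t/L)^\sigma\varrho_j(dt)$ are bounded and holomorphic in $\Re\sigma>0$. The first nonzero one would be $O(e^{-\pi u})$ at $\sigma=1+\ii u$ as $u\to+\infty$. This contradicts the convergence of the logarithmic integral of a nonzero bounded holomorphic function.
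\end{proof}

\begin{proposition}\label{Proposition_identities}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\a'$ be a bounded random tuple, almost surely disjoint from $E-\b$. Suppose that $\mu'=\E[\a'\boxplus_\beta\b]$ is a finite signed measure. Then
$$
\mu'\bigl(\NN=j,\ E\notin\lambda\bigr)=\mathbb P\bigl(I(\a',E-\b)=j\bigr).
$$
\item[(b)] The laws of $\Xi(x,y)$ and $I(x,y)$ do not depend on the order of the steps. Also, $\Xi(y,x)$ has the law of $-\Xi(x,y)$.
\item[(c)] For $x\in\T^m$ and a bounded Borel function $h$,
$$
\int\E h(\Xi(x,y))\,\hat P_\kappa(y)\,\nu_m(dy)=h_\kappa\hat P_\kappa(x),\qquad h_\kappa=\int h(\Xi(u))\hat P_\kappa(u)\,\nu_m(du).
$$
\item[(d)] If $y_j=e^{\ii\phi_j}$, then $\Xi(x,y)-\sum_j\phi_j$ is stochastically nonincreasing in each $\phi_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Use the steps $\zeta-\b$ with $\zeta\in\HH$. For large $|\zeta|$, both $p_0/\zeta^N$ and $\prod(\zeta-\lambda_i)/\zeta^N$ are within $1/2$ of $1$. Lemma \ref{Lemma_moments} and the binomial series then give
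$$
\E\prod_k\varpi_k^\sigma=\int\prod_i(\zeta-\lambda_i)^\sigma\,d\mu',\qquad\Re\sigma>0 .
$$
For any $\zeta\in\HH$ the roots stay in the closed lower half--plane and the pivots stay in $\HH$. The left--hand side is holomorphic in $\zeta$. This follows by induction on the number of steps, since a symmetric holomorphic function of the roots is holomorphic in the coefficients. So the identity holds on all of $\HH$.

Now let $\zeta\to E$. The variable $|p_0|$ stays bounded, because a step multiplies the Mahler measure of $p_k$ by at most a constant. We obtain
$$
\E\,|p_0|^\sigma e^{\ii\pi\sigma I}=\int\prod_i|E-\lambda_i|^\sigma\, e^{\ii\pi\sigma\NN}\,d\mu',
$$
and Lemma \ref{Lemma_unique} applies.

(b), (c) Put $T(x,y)=\prod_kR_k(0)=p_0/\prod(-x_i)$. Expand $\prod_i(1-qu_i)^n(-u_i)^l=\sum_\eta k_\eta\hat P_\eta(u)$. By \eqref{eq_moments} and \eqref{eq_binomial},
$$
\E\,T(x,qy)^n\prod_j(-y_j/x_j)^l=\sum_\eta k_\eta\hat P_\eta(\bar x)\hat P_\eta(y).
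$$
The right--hand side is symmetric in $y$. For real $q$ it is conjugated when $x$ and $y$ are exchanged. Its integral against $\hat P_\kappa(y)\nu_m(dy)$ equals
$$
\hat P_\kappa(x)\int\prod_i(1-qu_i)^n(-u_i)^l\,\hat P_\kappa(u)\,\nu_m(du).
$$

For $|q|<1$ the roots stay outside $\D$ and $\Re R_k(0)>0$. As in (a), we pass from $n$ to complex $\sigma$ for small $q$, continue analytically, and let $q\to1$. In each of the three comparisons we obtain two measures for the pair $(|T|,\Xi)$ which give the same integrals to $|T|^\sigma e^{\ii\sigma\Xi/2}e^{\ii l\Xi}$, for all $l\in\mathbb Z$. Disintegrate with respect to $\Xi$ modulo $2\pi$ and apply Lemma \ref{Lemma_unique} on each fiber. The statement about $I$ follows from \eqref{eq_X_line}.

(d) By (b) we may take $y_j$ as the last step. Then $2\arg(1-e^{\ii\phi_j}\bar x_1^1)-\phi_j$ is a nonincreasing function of $\phi_j$.
\end{proof}

In particular, $\mu$ does not charge $\{E\in\lambda\}$. In case (R) it has a density, and in case (P) part (a) accounts for all of its mass.

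\subsection{Equidistribution of the roots}
In this subsection $x,y\in\T^N$. Let $g_k(z)=\frac1k\sum_i(x_i^k-z)^{-1}$ and $\tilde g_k(z)=\sum_iw_i(x_i^k-z)^{-1}$. Then
\begin{equation}\label{eq_step}
R_k(z)=1-(y_k-z)\tilde g_k(z),\qquad(k-1)g_{k-1}=kg_k-\frac{\tilde g_k-(y_k-z)\tilde g_k'}{1-(y_k-z)\tilde g_k}.
\end{equation}
We write $\|\cdot\|_p$ for $L^p$ norms with respect to the weights. Representing the weights by Gamma variables gives
\begin{equation}\label{eq_Dirichlet}
\begin{gathered}
\Bigl\|\sum_i(w_i-\tfrac1k)u_i\Bigr\|_p\le\frac{C_p}k\Bigl(\sum_i|u_i|^2\Bigr)^{1/2},\\
\E\Bigl[\sum_i(w_i-\tfrac1k)u_i\sum_i(w_i-\tfrac1k)v_i\Bigr]=\frac{\langle uv\rangle-\langle u\rangle\langle v\rangle}{k\theta+1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{Lemma_local}
Let $z_N,\dots,z_m\in\D$ satisfy $(k-1)z_{k-1}=kz_k-y_k$, and put $\dd_k=k(1-|z_k|^2)$. Suppose that $\dd_m\ge N^{5\eps}$ and $\dd_N|g_N(z_N)|\le CN^\eps$. Then, with overwhelming probability, $\dd_k|g_k(z_k)|\le N^{2\eps}$ for all $m\le k\le N$.
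\end{lemma}

\begin{proof}
Consider one step, and put $q=y_k-z_k$, $q'=y_k-z_{k-1}=\frac k{k-1}q$, $\eta=1-|z_{k-1}|^2$. We have
\begin{equation}\label{eq_depth}
\dd_k-\dd_{k-1}=\tfrac k{k-1}|q|^2 .
\end{equation}
Hence $\sum_k|q|^2/\dd_k\le C\log N$. Moreover, $\eta\asymp\dd_k/k$ and $\eta\le C|q|$.

Assume that $|g_k(z_k)|\le\dd_k^{-1/2}$. Write $\gamma$, $\gamma'$, $Z$, $Z'$ for the values at $z_{k-1}$ of $g_k$, $g_k'$, $\tilde g_k-g_k$, $\tilde g_k'-g_k'$. By \eqref{eq_Pick} and \eqref{eq_Dirichlet},
$$
|\gamma|\le C\dd_k^{-1/2},\qquad\eta|\gamma'|\le1+2|\gamma|,\qquad\|Z\|_p+\eta\|Z'\|_p\le C_p\dd_k^{-1/2}.
$$
Taylor's formula gives $g_k(z_k)=\gamma+q'\gamma'/k+O(|q|^2/\dd_k^2)$. On the overwhelming event $|Z|\le1/8$, expand the denominator in \eqref{eq_step}. For $X_k=\dd_kg_k(z_k)$ we obtain
$$
X_{k-1}=\frac{\dd_{k-1}+\eta q'^2\gamma'}{\dd_k}X_k+\eta\bigl(-Z+q'Z'+q'^2\gamma'Z\bigr)+\mathcal R .
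$$
The remainder $\mathcal R$ collects three kinds of terms: $\eta q'\gamma'/k$, the Taylor errors, and the terms at least quadratic in $(\gamma,Z,Z')$. Each has $L^p$ norm at most $C_p|q|^2/\dd_k$.

By \eqref{eq_depth}, the coefficient of $X_k$ has modulus at most $1+C|q|^2\dd_k^{-3/2}$. So all products of these coefficients are bounded. The middle term is centered and has $L^p$ norm at most $C_p|q|\dd_k^{-1/2}$.

Stop the process when one of our two assumptions first fails. Iterate the recursion, using the inequality $\|A+\xi\|_p^2\le\|A\|_p^2+(p-1)\|\xi\|_p^2$ for a martingale difference $\xi$, see \cite{RX}. The stopped process has $L^p$ norm at most $CN^\eps+C_p\log N$. Markov's inequality and the bound $N^{2\eps}<\dd_k^{1/2}$ finish the proof.
\end{proof}

We order the steps with the help of the Steinitz lemma. It states that bounded vectors in a fixed dimension can be arranged so that every partial sum is within $O(1)$ of the proportional part of the total. Applied to the vectors $(y_j,y_j^2)$, it shows that a spread tuple has spread subtuples of every large size.

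\begin{proposition}\label{Proposition_reduction}
Let $0<\eps\le1/250$ and $m=\lfloor N^{1/10}\rfloor$. Let $y$ be spread, and let $(\langle y\rangle,0)$ be a saddle of accuracy $CN^\eps$. Let $y'$ be a spread subtuple of size $m$. The steps can be ordered so that $y'$ comes last and the following holds for $x'=x^m$.
\begin{enumerate}
\item[(a)] On an overwhelming event $\Omega$, the pair $(\langle y'\rangle,0)$ is a saddle of accuracy $CN^{2\eps}$ for $(x',y')$. On the same event, the angles of $x'$ are within $m^{-0.7}$ of those of the $m$th roots of unity.
\item[(b)] We have $\X(x,y)=S+\X(x',y')$, where $S$ is determined by the first $N-m$ steps, and
$$
\E\bigl[e^{\ii sS}\A_s(x',y');\,\Omega\bigr]=\A_s(x,y)+O(m^{-1/3}),\qquad|s|\le1/4 .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Arrange the steps outside $y'$ by the Steinitz lemma. The smallest eigenvalue of the covariance is concave under mixtures. Hence $(y_1,\dots,y_k)$ is spread for every $k\ge m$. Let $z_k$ be the average of this tuple, so that $|z_k|\le1-c$. Lemma \ref{Lemma_local} gives
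\begin{equation}\label{eq_gsmall}
|g_k(z_k)|\le CN^{2\eps}/k\le Ck^{-0.92},\qquad m\le k\le N .
\end{equation}
This proves the first claim in (a).

For the second claim, fix $z$ with $1-|z|\ge m^{-3/4}$. We look for $\zeta$ near $z_N$ such that
\begin{equation}\label{eq_shoot}
\frac\zeta{1-e\zeta}-\frac1N\sum_{j=1}^N\frac{y_j}{1-ey_j}=\frac1N\Bigl(\frac{mz}{1-ez}-\sum_{j=1}^m\frac{y_j}{1-ey_j}\Bigr),\qquad e=\frac{g_N(\zeta)}{1+\zeta g_N(\zeta)} .
\end{equation}
The left--hand side is holomorphic in $\zeta$, with bounded second derivative near $z_N$. At $z_N$ it is $O(N^{\eps-1})$ and has derivative $\Delta+o(1)$. The right--hand side is $O(m/N)$. By Rouch\'e's theorem there is a solution with $|\zeta-z_N|+|e|=O(m/N)$.

Apply the automorphism $\psi(u)=(u-\bar e)/(1-eu)$ to the whole chain. It replaces $g_k$ by $g_k^\psi$, where
$$
g_k^\psi(\psi(u))=\frac{1-eu}{1-|e|^2}\bigl((1-eu)g_k(u)-e\bigr).
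$$
In particular $g_N^\psi(\psi(\zeta))=0$. Equation \eqref{eq_shoot} says that $m\psi(z)=N\psi(\zeta)-\sum_{j>m}\psi(y_j)$. So Lemma \ref{Lemma_local} applies to the transformed chain, and it gives
$$
|g_m(z)|\le\frac{CN^{2\eps}}{m(1-|z|)}+\frac{Cm}N .
$$
A union bound over a net makes this simultaneous in $z$. Integrating along radii, we get $|\sum_i\log(1-z\bar x_i')|\le m^{1/4}$ on the circle $|z|=1-m^{-3/4}$.

Let $H(\phi)=\sum_i\arg(1-e^{\ii\phi}\bar x_i')$ and $M=\sup|H|$. We have just bounded the Poisson average of $H$ at scale $m^{-3/4}$ by $m^{1/4}$. The function $H$ has slope $m/2$ and jumps $-\pi$. Therefore $|H|\ge M/2$, with constant sign, on an arc of length at least $cM/m$. Evaluating the Poisson average at the center of this arc gives $M\le Cm^{1/4}$. So the number of roots in any arc differs from its uniform value by $O(m^{1/4})$, which proves (a).

For (b), put $\mathcal P_k(z)=\sum_{l>k}\log R_l(0)+\sum_i\log(1-z\bar x_i^k)$. Then $\mathcal P_{k-1}=\mathcal P_k+\log R_k$. Consequently,
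$$
S=2\Im\sum_{k>m}\delta_k,\qquad\delta_k=\mathcal P_{k-1}(z_{k-1})-\mathcal P_k(z_k).
$$
Let $q=y_k-z_k$, $\upsilon=q^2g_k'(z_k)/k$, and now $Z=(\tilde g_k-g_k)(z_k)$. Taylor expansion of \eqref{eq_step}, together with \eqref{eq_gsmall}, gives
\begin{equation}\label{eq_increment}
\delta_k=-qZ+\tfrac12\upsilon-\tfrac12q^2Z^2+O(k^{-4/3}),\qquad
\frac{g'_{k-1}(z_{k-1})}{k-1}=\frac{g_k'(z_k)}k\bigl(1+\upsilon\bigr)+O(k^{-7/3}).
\end{equation}
The errors are in every $L^p$, outside an event of negligible probability.

By \eqref{eq_Pick} and \eqref{eq_Dirichlet}, up to $O(k^{-4/3})$ we have $\E q^2Z^2=\upsilon/\theta$ and $\E|qZ|^2=|q|^2/(\theta\dd_k)$. Hence, conditionally on the past,
\begin{equation}\label{eq_onestep}
\E e^{s(\delta_k-\bar\delta_k)}=1+s\frac{\theta-1}{2\theta}(\upsilon-\bar\upsilon)+\frac{s^2}{2\theta}(\upsilon+\bar\upsilon)-\frac{s^2|q|^2}{\theta\dd_k}+O(k^{-4/3}).
\end{equation}

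Let $\Delta_k$ be the value of $\Delta$ for $x^k$ and $(y_1,\dots,y_k)$ at the saddle $(z_k,0)$. By \eqref{eq_frame},
$$
\Delta_k=1-\frac{g_k'(z_k)}k\sum_{j\le k}(y_j-z_k)^2,
$$
and the last sum decreases by $\frac k{k-1}q^2$ in one step. So \eqref{eq_increment} gives $\Delta_{k-1}=\Delta_k(1+\upsilon)+O(k^{-4/3})$. Also $\dd_{k-1}=\dd_k(1-|q|^2/\dd_k+O(k^{-2}))$ by \eqref{eq_depth}.

It follows that in one step $\A_s$ is multiplied by the inverse of \eqref{eq_onestep}, up to $O(k^{-4/3})$. Since $|\A_s|\le C$, summing the errors over $k>m$ proves (b).
\end{proof}

\subsection{Nearly equidistributed spectra}
Let $y^0$ be the tuple of $m$th roots of unity. Distances between tuples are measured coordinatewise in the angles. The quantities $d_\kappa$, $\EE_\kappa$, $|\hat P_\kappa|$ depend only on the class $[\kappa]$ of $\kappa$ modulo $(1,\dots,1)$.

\begin{lemma}\label{Lemma_characters}
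There is $\eta>0$ with the following property. If $x\in\T^m$ is within $m^{-0.7}$ of $y^0$ and $t=m^{-2-\eta}$, then
$$
\sum_{[\kappa]\ne0}d_\kappa\,e^{-2t\EE_\kappa}\,|\hat P_\kappa(x)\hat P_\kappa(y^0)|^2\le Cm^{-c}.
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} For $y$ within $1/m$ of $y^0$ we claim that
\begin{equation}\label{eq_two_bounds}
\log\bigl(d_\kappa|\hat P_\kappa(y)|^2\bigr)\le\min\left\{C\sqrt{\frac{\EE_\kappa\log m}m},\ \ Cm+\frac m2\log\Bigl(1+\frac{\EE_\kappa}{m^3}\Bigr)\right\}.
\end{equation}
Integrating the piecewise linear function $\omega\mapsto\Xi(e^{\ii\omega}y')$ gives Watson's identity
$$
\frac1{2\pi}\int_0^{2\pi}\Xi(e^{\ii\omega}y')^2\,d\omega=m\dist(y^0,y')^2+\frac{\pi^2}3 .
$$
So $\int\dist(y,y')^2\,\nu_m(dy')\le C\log m/m$ by \eqref{eq_variance}. Use Jensen's inequality in \eqref{eq_Harnack} and optimize over the time parameter. This gives the first bound.

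For the second, note that $y^0$ is a critical point of $\sum_{i<j}\log|u_i-u_j|$, with value $\frac m2\log m$. Within distance $2/m$ of $y^0$ this function changes by $O(\sum_{i<j}\sin^{-2}(\pi(j-i)/m)/m^2)=O(m)$. Dyson's normalizing constant is $(2\pi)^m\Gamma(1+m\theta)/\Gamma(1+\theta)^m$. Hence the unordered configuration has density at least $m^me^{-Cm}$ in this neighborhood. Apply \eqref{eq_Harnack} at time $\tau=\min(m^{-2},m/\EE_\kappa)$, and restrict the integral to a cube of side $\sqrt\tau$ around $y$. This gives the second bound.

There are at most $(CX)^{m/2}$ classes with $\EE_\kappa\le X$. By the second bound and $|\hat P_\kappa(x)|\le1$, the classes with $\EE_\kappa>m^{3+2\eta}$ contribute $O(e^{-m})$ to the sum. From now on $\EE_\kappa\le m^{3+2\eta}$ and $\eta<1/20$.

\emph{Step 2.} Normalize $\kappa_{\lceil m/2\rceil}=0$. Put $n=\sum|\kappa_i|$, $L=\max|\kappa_i|$, and $D=\log d_\kappa$. Then
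$$
L^2/2\le\EE_\kappa\le(L+\theta m)n .
$$
In \eqref{eq_dim}, pair each index with the indices in the opposite half. This gives
$$
D\ge cm\sum_i\log\Bigl(1+\frac{|\kappa_i|}m\Bigr)\ge\frac{cn}{1+L/m}\ge cn\,m^{-0.55}.
$$
We distinguish three cases.
\begin{itemize}
\item If $n\le\sqrt m$, then $\kappa_j=0$ for $n<j\le m-n$, and \eqref{eq_dim} gives $D\ge cn\log m$. The first bound in \eqref{eq_two_bounds} is $O(\sqrt{n\log m})=o(D)$.
\item If $n>\sqrt m$ and $L\le m^{1.1}$, then $D\ge cnm^{-0.1}$. The first bound is $O(m^{0.05}\sqrt{n\log m})=o(D)$.
\item If $L>m^{1.1}$, then $D\ge cm\log m$. The second bound is at most $Cm+\eta m\log m$. This is at most $D/10$ once $\eta$ is small.
\end{itemize}
In all three cases, for large $m$ and $y$ within $1/m$ of $y^0$,
\begin{equation}\label{eq_lattice}
|\hat P_\kappa(y)|\le e^{-0.45D},\qquad D\ge c\sqrt n\log m .
\end{equation}

\emph{Step 3.} Write $x_j=y_j^0e^{\ii v_j}$ with $|v_j|\le m^{-0.7}$, and consider the entire function $\Psi(\zeta)=\hat P_\kappa(y^0e^{\ii\zeta v})$. On the real segment $|\zeta|\le m^{-0.3}$ it is at most $e^{-0.45D}$. On the circle $|\zeta|=m^{0.1}$ it is at most $e^{nm^{-0.6}}=e^{o(D)}$, because $\hat P_\kappa$ is a convex combination of monomials of $\ell^1$ degree at most $n$.

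In the domain between the segment and the circle, the harmonic measure of the segment seen from $\zeta=1$ is $1/4+o(1)$. The two--constants theorem therefore gives $|\hat P_\kappa(x)|\le e^{-D/10}$.

Together with \eqref{eq_lattice}, this bounds each term of the sum by $e^{-D/10}\le e^{-c\sqrt n\log m}$. A class is determined by a pair of partitions of total size $n$, and there are at most $e^{C\sqrt n}$ such pairs. Summing over $n\ge1$ proves the lemma.
\end{proof}

\begin{proposition}\label{Proposition_uniform}
Let $x$ be within $m^{-0.7}$ of $y^0$. Let $y$ be within $m^{-2}$ of $y^0$ and disjoint from $x$. Then $\E e^{\ii s\Xi(x,y)}=\Theta_m(s)+O(m^{-c})$ for $|s|\le1/4$.
\end{proposition}

\begin{proof}
Let $t=m^{-2-\eta}$ and $\delta=m^{-1-\eta/4}$. Let $y^\pm$ be the position at time $t$ of the Dyson Brownian motion started from $e^{\pm\ii\delta}y^0$. We first show that
\begin{equation}\label{eq_smoothed}
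\E e^{\ii s\Xi(x,y^\pm)}=\Theta_m(s)+O(m^{-c}),\qquad\E\,\Xi(x,y^\pm)=O(m^{-c}).
\end{equation}
Let $h(\xi)$ be $e^{\ii s\xi}$, or $\xi$ restricted to $[-\pi m,\pi m]$. By Proposition \ref{Proposition_identities}(c),
$$
\E h(\Xi(x,y^\pm))=\sum_\kappa d_\kappa\,e^{-t\EE_\kappa}\,e^{-t|\kappa|^2/m}\,h_\kappa\,\hat P_\kappa(x)\overline{\hat P_\kappa(e^{\pm\ii\delta}y^0)} .
$$
Choose one representative $\kappa$ in each class. The terms of this class add up to
$$
d_\kappa\, e^{-t\EE_\kappa}\,\hat P_\kappa(x)\overline{\hat P_\kappa(e^{\pm\ii\delta}y^0)}\;\tilde h_\kappa,\qquad
\tilde h_\kappa=\sum_{l\in\mathbb Z}e^{-t(|\kappa|+lm)^2/m}\,h_{\kappa+l}\,\zeta^l ,
$$
where $\zeta=\prod_j x_j/(e^{\pm\ii\delta}y^0_j)$.

Let $\tilde h(u)$ be the average of $h(\Xi(e^{\ii\omega}u))$ over a centered Gaussian $\omega$ of variance $2t/m$. Then $\tilde h_\kappa$ is the integral of $\tilde h\hat P_\kappa$ against $\nu_m$ conditioned on $\prod u_i=\bar\zeta$. The chosen representatives remain orthogonal, with the same norms, under this conditioning. Bessel's inequality and \eqref{eq_variance} give $\sum_{[\kappa]}d_\kappa|\tilde h_\kappa|^2\le C\log m$. By Cauchy--Schwarz and Lemma \ref{Lemma_characters}, the nonzero classes contribute $O(m^{-c})$.

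In the zero class, the term $l=0$ is the main term in \eqref{eq_smoothed}. For $l\neq0$, the coefficient $h_{(l^m)}$ has modulus $|\Theta_m(s+l)|$ or $|\Theta_m'(l)|$. Since $\vartheta_0(l)=0$, both are at most $C\prod_{j=1}^{m-1}|\vartheta_j(u)|$, with $u=s+l$ or $u=l$ respectively.

We always have $|\vartheta_j|\le1$, and $|\vartheta_j(u)|\le e^{-u^2/(1+j\theta)}$ when $j\theta\ge|u|$. So the product is at most $m^{-u^2/(4\theta)}$ for $|l|\le m^{2/3}$ and large $m$. The terms with larger $|l|$ are negligible because of the factor $e^{-tml^2}$. This proves \eqref{eq_smoothed}.

As long as the particles are within $1/m$ of their starting points, their drifts are $O(m\log m)$. Hence, except with probability $O(m^{-10})$, no particle moves by more than $\delta/2$ in time $t$. On this event the angles satisfy $\phi_j^-\le\phi_j\le\phi_j^+$ and $\phi_j^+-\phi_j^-\le3\delta$. Proposition \ref{Proposition_identities}(d) provides a monotone coupling, for which
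$$
\E\,|\Xi(x,y)-\Xi(x,y^+)|\le\E\,\Xi(x,y^-)-\E\,\Xi(x,y^+)+Cm\delta=O(m^{-c}).
$$
The proposition now follows from \eqref{eq_smoothed}.
\end{proof}

\subsection{Proof of Proposition \ref{Proposition_key} and Theorem \ref{Theorem_FH}}
We may assume that $f=0$ and $z=\langle y\rangle$. Apply Proposition \ref{Proposition_reduction} with $\eps=10^{-4}$ and any spread subtuple $y'$ of size $m=\lfloor N^{1/10}\rfloor$. By part (b), it suffices to prove \eqref{eq_key} for $(x',y')$ on the event $\Omega$. The saddle $(\langle y'\rangle,0)$ of this pair has accuracy $Cm^{1/500}$.

Now exchange the roots with the steps, and $z$ with $f$. This conjugates $\LL$ and $\Delta$. By Proposition \ref{Proposition_identities}(b), it changes the sign of $\X$ in law. So both sides of \eqref{eq_key} undergo $s\mapsto-s$, and it suffices to treat the exchanged pair.

Move the new point $f$ to $0$ by an automorphism. The new steps are the image of the nearly equidistributed tuple $x'$. They are therefore spread, and they come within $Cm^{-0.7}$ of every point of $\T$. Put $m_1=\lfloor m^{1/10}\rfloor$. We can choose a subtuple $y''$ of the new steps within $m_1^{-2}$ of the $m_1$th roots of unity.

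Apply Proposition \ref{Proposition_reduction} again, with $\eps=1/250$ and the subtuple $y''$. It reduces \eqref{eq_key} to a pair $(x'',y'')$ of size $m_1$ that satisfies the hypotheses of Proposition \ref{Proposition_uniform}. For this pair $\langle y''\rangle$ and $\langle y''^2\rangle$ are $O(m_1^{-2})$. Hence
$$
\X=\Xi+O(m_1^{-1}),\qquad\A_s=m_1^{-s^2/\theta}+O(m_1^{-1}).
$$
Proposition \ref{Proposition_uniform} and \eqref{eq_Theta} now give \eqref{eq_key}.

For the tail bound, order all the steps by the Steinitz lemma, and let $k_0=\lceil N^{\eps/2}\rceil$. Lemma \ref{Lemma_local}, with $\eps/20$ in place of $\eps$, gives $|g_k(z_k)|\le Ck^{-0.8}$ for $k\ge k_0$. As in \eqref{eq_increment}, $\delta_k=-qZ+O(1/k)$ in $L^p$, and the first term is a martingale difference of size $O(k^{-1/2})$. So, on an overwhelming event, $\sum_{k>k_0}\delta_k$ has $L^p$ norm $O(\log N)$. The remaining steps contribute $O(k_0)$ to $\X$. This completes the proof of Proposition \ref{Proposition_key}.

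To prove Theorem \ref{Theorem_FH}, set $\a'=\a$ in case (P). By Proposition \ref{Proposition_identities}(a), the integral in the theorem equals $\E e^{2\pi\ii s(I(\a',E-\b)-\mathfrak m)}$. Replacing $\a$ by $\a'$ keeps the accuracy of the saddle bounded, and it changes $\mathfrak m$ and $\Delta$ by $O(1/N)$. It remains to apply Proposition \ref{Proposition_key}.\qed

\subsection{Proof of Theorem \ref{Theorem_main}}
For real $\tau\neq0$, define a random perturbation of a spectrum $\lambda$ by multiplying its characteristic polynomial by
\begin{equation}\label{eq_rank_one}
1-\frac\tau{N\theta}\sum_{i=1}^N\frac{\gamma_i}{t-\lambda_i},
\end{equation}
where the $\gamma_i$ are independent Gamma$(\theta)$ variables. Conditionally on $\sum\gamma_i$, this is the $\beta$--addition of the rank one spectrum $(\tau\sum\gamma_i/N\theta,0,\dots,0)$. This is the continuous form of the Pieri rule, see \cite[Chapter VI, Section 6]{M} and \cite{FR}.

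For $\tau=(\tau_1,\dots,\tau_r)$, let $\lambda^\tau$ be the result of $r$ successive independent perturbations. Put $\Lambda_j=1/\tau_j$.

\begin{lemma}\label{Lemma_block}
Let $E\notin\lambda$. For almost every $\tau$,
$$
\NN(\lambda^\tau)-\NN(\lambda)\ \stackrel{d}{=}\ I(\G_r(\lambda),\Lambda)-\#\{j:\tau_j<0\}.
$$
\end{lemma}

\begin{proof}
Put $u_i=1/(E-\lambda_i)$. Consider the chain whose roots are $u_1,\dots,u_N$ together with $M$ zeros. Take $r$ steps equal to $N\Lambda_j/M$, and let the other $N+M-r$ steps tend to $+\infty$. The latter have positive pivots and become corner steps. By Proposition \ref{Proposition_identities}(b), we may compute the law of $I$ in either order. We then let $M\to\infty$.

Take the corner steps first. By the convergence theorem for orbital processes in \cite{AN}, the $r$ remaining roots, multiplied by $M/N$, converge in law to $\G_r(\lambda)$. For almost every $\tau$ this tuple is almost surely disjoint from $\Lambda$. So $I$ converges in law to $I(\G_r(\lambda),\Lambda)$.

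Now take the $r$ finite steps first. The total Gamma weight of the zeros is $M\theta(1+o(1))$. Hence the equation for the nonzero new roots $v$ becomes
$$
\frac{N\theta}{\tau_j}=\sum_i\gamma_i\frac{vu_i}{v-u_i}.
$$
With $v=1/(E-t)$, this says that \eqref{eq_rank_one} vanishes. So the $r$ steps produce $\lambda^\tau$.

The $j$th pivot, multiplied by $M/N$, tends to $\Lambda_j$ times the value of \eqref{eq_rank_one} at $t=E$. By interlacing, this value is negative exactly when $\NN$ changes, and the change is $\operatorname{sign}\tau_j$. Thus the indicator of a negative pivot equals the change of $\NN$ plus $\mathbf 1_{\tau_j<0}$. Summing over $j$ proves the lemma.
\end{proof}

The $\beta$--addition is commutative and associative on polynomial test functions. So, conditionally on the $r$ sums of Gamma variables, the image of $\mu$ under $\lambda\mapsto\lambda^\tau$ is $\E[(\a')^\tau\boxplus_\beta\b]$. This is a finite signed measure which does not charge $\{E\in\lambda\}$. Proposition \ref{Proposition_identities}(a) and Lemma \ref{Lemma_block} give, for almost every $\tau$,
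\begin{equation}\label{eq_perturbed}
\int e^{2\pi\ii s\NN}\,\E e^{2\pi\ii s(I(\G_r,\Lambda)-\#\{j:\tau_j<0\})}\,d\mu=\E e^{2\pi\ii sI((\a')^\tau,E-\b)} .
\end{equation}

We first study the right--hand side. Set
$$
\mathcal Y_\tau=2\pi\bigl(I((\a')^\tau,E-\b)-\mathfrak m\bigr)-2\sum_{j=1}^r\arg(1-\tau_jG).
$$
By interlacing, the saddle for $\a$ is a saddle of accuracy $O(r)$ for $(\a')^\tau$. The value of $\Delta$ changes by $O(1/N)$.

At the $j$th perturbation, the sum $\sum_i\arg(\omega_\a-a_i)$ changes by the argument of \eqref{eq_rank_one} at $t=\omega_\a$. With overwhelming probability this argument is $\arg(1-\tau_jG)+O(N^{-1/3})$. The estimate is uniform in $\tau_j$, because $|1-\tau_jG|\ge c(1+|\tau_j|)$. Hence $\mathcal Y_\tau=\X+O(N^{-1/3})$ on this event. Proposition \ref{Proposition_key} now gives, uniformly in $\tau$,
\begin{equation}\label{eq_Y}
\E e^{\ii s\mathcal Y_\tau}=\mathsf C(s)\A_s+O(N^{-c})\quad(|s|\le1/4),\qquad\E|\mathcal Y_\tau|^k=O(N^\eps),
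\end{equation}
for all $k$ and $\eps>0$. The essential point is that the main term does not depend on $\tau$.

Now consider the left--hand side of \eqref{eq_perturbed}. Let $U$ and $V$ be the images of $\G_r$ and $\Lambda$ under $t\mapsto(t-\overline G)/(t-G)$. Evaluate \eqref{eq_X} with $z=\overline G$ and $f^*=G$, once on the line and once on the circle. We obtain
$$
2\pi I(\G_r,\Lambda)-2\sum_j\arg(\Lambda_j-G)=\Xi(U,V)+\psi,\qquad\psi=2\sum_i\arg(\overline G-\G_{r,i})-r\pi .
$$
Also $\arg(\Lambda_j-G)=\arg(1-\tau_jG)+\pi\mathbf 1_{\tau_j<0}$. Therefore \eqref{eq_perturbed} becomes
$$
\int\E\,e^{\ii s(2\pi(\NN-\mathfrak m)+\psi)}\,e^{\ii s\Xi(U,V)}\,d\mu=\E e^{\ii s\mathcal Y_\tau}.
$$

Fix a signature $\kappa\in\mathbb Z^r$ with $\kappa\neq0$, and integrate this identity against $\hat P_\kappa(V)\nu_r(dV)$. By Proposition \ref{Proposition_identities}(c), the result is
\begin{equation}\label{eq_factor}
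c_\kappa(s)\,\Phi_\kappa(s)=e_\kappa(s),
\end{equation}
where
\begin{gather*}
c_\kappa(s)=\int e^{\ii s\Xi}\hat P_\kappa\,d\nu_r,\qquad
\Phi_\kappa(s)=\int\E\bigl[e^{\ii s(2\pi(\NN-\mathfrak m)+\psi)}\hat P_\kappa(U)\bigr]d\mu,\\
e_\kappa(s)=\int\E e^{\ii s\mathcal Y_\tau}\,\hat P_\kappa(V)\,\nu_r(dV).
\end{gather*}
All three functions are entire.

Since $\hat P_\kappa$ is orthogonal to constants, \eqref{eq_Y} shows that $e_\kappa=O(N^{-c})$ on $[-1/4,1/4]$. It also shows that every derivative of $e_\kappa$ is $O(N^\eps)$ there. The Landau--Kolmogorov inequality between orders $0$ and $2k$ gives $e_\kappa^{(k)}(0)=O(N^{-c/4})$ for each $k$.

The function $c_\kappa$ does not depend on $N$, and it is not identically zero. Otherwise $\hat P_\kappa$ would have zero conditional expectation given $\Xi$. But when $\Xi(u)$ is close to its supremum $\pi r$, all the $u_i$ are close to $1$, and so is $\hat P_\kappa(u)$.

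Let $k$ be the order of vanishing of $c_\kappa$ at $0$. Differentiating \eqref{eq_factor} $k$ times gives
$$
\int\E\hat P_\kappa(U)\,d\mu=\Phi_\kappa(0)=\frac{e_\kappa^{(k)}(0)}{c_\kappa^{(k)}(0)}=O(N^{-c/4}).
$$
The measure $\mu$ has total mass $1$, and the $\hat P_\kappa$ span the symmetric Laurent polynomials. The theorem follows.\qed

\subsection{Proof of Corollary \ref{Corollary_Sine}}
We use the following description of the boundary of the $\beta$--corners process from \cite{AN}. Consistent families of laws of rows $r=1,2,\dots$ correspond bijectively to probability measures on a space of parameters $(\alpha^+,\alpha^-,\gamma,\delta)$. Here $\alpha^\pm$ are nonincreasing nonnegative sequences, $\gamma\in\mathbb R$, and $\delta\ge\sum_i(\alpha_i^+)^2+\sum_i(\alpha_i^-)^2$.

The laws of the rows depend continuously on the parameters in the product topology, and the sets $\{|\gamma|+\delta\le C\}$ are compact. Almost surely, the $i$th largest and the $i$th smallest entries of row $r$, divided by $r$, converge to $\alpha_i^+$ and $-\alpha_i^-$.

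Given $\lambda$, the tuples $\tilde\G_r=(\G_r-\Re G)/(\pi\rho)$ form the family attached to a single parameter. The nonzero numbers $\pm\alpha_i^\pm$ of this parameter are
$$
\alpha_i=\frac1{\pi N\rho(E-\lambda_i)},
$$
and $\delta=\sum_i\alpha_i^2$. Symmetric Laurent polynomials are dense in the symmetric continuous functions on $\T^r$. So Theorem \ref{Theorem_main} shows that $(\tilde\G_r-\ii)/(\tilde\G_r+\ii)$ converges in law to $\nu_r$, for every $r$.

In particular, $\tilde\G_1$ is tight. By \eqref{eq_G},
$$
|\E e^{\ii t\tilde\G_1}|\le\E(1+t^2\delta/\theta^2)^{-\theta/2},
$$
so $\delta$ is tight. Conditionally on $\lambda$, the variable $\tilde\G_1$ has mean $\gamma$ and variance $\delta/\theta$, so $\gamma$ is tight as well.

Any subsequential limit of the law of the parameters gives rows whose Cayley transforms have the laws $\nu_r$. By the bijection, this limit is unique. A point $e^{\ii\phi}$ near $1$ corresponds to the row entry $-\cot(\phi/2)\approx-2/\phi$. Under $\nu_r$, the points $r\phi$ converge to Sine$_\beta$, see \cite{KS}, \cite{N}. Hence, under the limiting law, the points $\mp2/\alpha_i^\pm$ form a Sine$_\beta$ process. Since $-2/\alpha_i=2\pi N\rho(\lambda_i-E)$, the corollary follows.\qed

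\end{document}
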